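\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}[1]{\left\langle #1\right\rangle}
\newcommand{\psync}{\mathcal{P}_{\mathsf{sync}}}
\newcommand{\pconv}{\mathcal{P}_{\mathsf{conv}}}
\newcommand{\spr}[1]{\|#1\|_{\mathsf{spr}}}
\DeclareMathOperator{\vol}{Vol}

\begin{document}
\title{The sharp phase-locking threshold in the Kuramoto model\\ with random frequencies and random phases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the all-to-all Kuramoto model with independent random frequencies, Bronski, Carty and DeVille located the threshold for complete phase-locking within a factor of two, under a concentration hypothesis. We remove both the factor and the hypothesis. For every frequency distribution, the critical coupling agrees with an explicit function of the two extreme frequencies up to a relative error of order $N^{-1/2}$. We deduce the exact threshold and the limit laws in the critical window. We then show that for every unbounded distribution the same threshold decides whether the solution with uniformly random initial phases converges to the locked state. In particular, a fixed multiple of the frequency spread locks all initial phases outside a set of polynomially small measure. Earlier bounds for such initial phases were larger by a factor of order $N$.
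\end{abstract}

{\bf Keywords:} Kuramoto model, critical coupling, extreme-value statistics, basin of attraction

{\bf AMS subject classifications:} 34C15, 34D06, 60G70, 52A23

\section{Introduction}

The subject of this paper is the system of $N\ge2$ phase oscillators
\begin{equation}\label{eq:K}
\frac{d\theta_j}{dt}=\omega_j+\frac{\gamma}{N}\sum_{k=1}^N\sin(\theta_k-\theta_j),\qquad \gamma>0.
\end{equation}
A solution is \emph{phase-locked} if all its phase differences are constant. When the $\omega_j$ are independent with a common law $F$, we write $\psync(\gamma)$ for the probability that such a solution exists. We ask how large $\gamma$ must be for a locked solution to exist, and how large it must be for the system to converge to it.

Two earlier results are our starting point. Let $\spr\omega=\max_j\omega_j-\min_j\omega_j$. The first result is due to Bronski, Carty and DeVille \cite[Theorem 5.4]{BCD}, and extends the Gaussian case treated in \cite{BDP}. Call $F$ \emph{min-max concentrated}, or MMC($\xi_N$), if $\spr\omega/\xi_N\to1$ in probability. For such $F$,
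\begin{equation}\label{eq:BCD}
\limsup\frac{\gamma_N}{\xi_N}<\frac12\implies\psync(\gamma_N)\to0,\qquad
\liminf\frac{\gamma_N}{\xi_N}>1\implies\psync(\gamma_N)\to1.
\end{equation}
The range in between is left open. For bounded frequencies the critical coupling is known to converge in probability \cite{VM11}, and the continuum threshold goes back to Ermentrout \cite{E}. The recent work \cite{GGA} continues the approximation of the phase-locked region by polytopes.

The second result is due to Ha and Ryoo \cite{HR}. If $R_0$ is the initial order parameter, the solution converges to a locked state provided that
\begin{equation}\label{eq:HR}
\gamma>1.6\,\spr\omega/R_0^2 ,
\end{equation}
and almost every solution does so if $\gamma>1.6N\spr\omega$. Uniformly random phases have $R_0$ of order $N^{-1/2}$, so both conditions exceed the scale in \eqref{eq:BCD} by a factor of order $N$. It is conjectured that a universal multiple of $\spr\omega$ suffices for almost every initial condition \cite[Section 2.3]{HR}; see also \cite[Question 8.3]{CDHR}.

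Theorem~\ref{thm:main} determines the critical coupling for an arbitrary $F$, and Corollary~\ref{cor:gap} closes the gap in \eqref{eq:BCD}. Theorem~\ref{thm:basin} shows that, for unbounded $F$, the solution with random initial phases locks at the same threshold. For standard Gaussian frequencies, for instance, if $\gamma_N^2=2\log N-\log\log N+s$, then the probability that a locked state exists and the probability of converging to it both tend to
\begin{equation}\label{eq:gauss}
\exp\left(-\sqrt{e/\pi}\;e^{-s/2}\right).
\end{equation}
Along the way we close the corresponding gap in the volume bounds of \cite{BCD}. The results on existence rest on a known variational formula for the critical coupling. Most of the work lies in the result on convergence.

\section{The Kuramoto norm and the size of the phase-locked region}

\subsection{Background and Previous Results}

We write $\m x=N^{-1}\sum_jx_j$, and set
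\[
\Omega_j=\omega_j-\m\omega,\qquad \rho=\max_j|\Omega_j|,\qquad\sigma^2=\m{\Omega^2}.
\]
The order parameter is $Re^{i\psi}=\m{e^{i\theta}}$, and $\phi_j=\theta_j-\psi$. Thus $\m{\cos\phi}=R$ and $\m{\sin\phi}=0$. In the frame rotating at speed $\m\omega$, equation \eqref{eq:K} reads $\dot\theta_j=\Omega_j-\gamma R\sin\phi_j$, and the locked solutions are its equilibria.

\begin{define}
Let $P$ be a compactly supported probability measure with mean $m_P$, and let $\rho_P$ be the maximum of $|x-m_P|$ on its support. Define
\[
f_P(u)=\int\sqrt{\left(1-\frac{(x-m_P)^2}{u^2}\right)_+}\,dP(x),\qquad \kappa(P)=\min_{u\ge\rho_P}\frac{u}{f_P(u)},
\]
with $\kappa(P)=0$ for a point mass. If $P_\omega$ is the empirical measure of $\omega$, we write $f=f_{P_\omega}$ and $K(\omega)=\kappa(P_\omega)$.
\end{define}

The function $f_P$ is increasing and concave on $[\rho_P,\infty)$. Testing with $u=\sqrt2\rho_P$ gives
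\begin{equation}\label{eq:crude}
\rho_P\le\kappa(P)\le2\rho_P,\qquad\text{and hence } f_P(u)\ge\tfrac12\text{ at every minimizer }u.
\end{equation}
Testing with $u=\rho$ and using $\sqrt{1-y}\ge1-y$ on $[0,1]$ gives
\begin{equation}\label{eq:var}
\rho\le K(\omega)\le\frac{\rho}{1-\sigma^2/\rho^2}.
\end{equation}

The next lemma is known. The formula is due to Verwoerd and Mason \cite{VM08}, and the stability statement to Aeyels and Rogge \cite{AR} and Mirollo and Strogatz \cite{MS}. We include the short proof.

\begin{lem}\label{lem:known}
Let $\Omega\ne0$. A locked solution exists if and only if $\gamma\ge K(\omega)$. If $\gamma>K(\omega)$, let $u^*$ be the largest root of $u=\gamma f(u)$. Then $\phi_j^*=\arcsin(\Omega_j/u^*)$ is an orbitally stable equilibrium with order parameter $R^*=u^*/\gamma$. At every equilibrium that is not a rotation of $\phi^*$, the Jacobian has a positive eigenvalue.
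\end{lem}

\begin{proof}
At an equilibrium put $u=\gamma R$. Then $\Omega_j=u\sin\phi_j$, so $u\ge\rho$ and $R\le f(u)$. Hence $\gamma\ge K(\omega)$. Conversely, if $\gamma\ge K(\omega)$ then $u=\gamma f(u)$ has a root $u\ge\rho$, and $\arcsin(\Omega_j/u)$ is an equilibrium.

Write $\mathsf c=\cos\phi$ and $\mathsf s=\sin\phi$. The Jacobian $J$ is symmetric, and
\[
v^TJv/(\gamma N)=\m{\mathsf cv}^2+\m{\mathsf sv}^2-R\m{\mathsf cv^2}.
\]
Suppose $J\le0$. The coordinate vectors show that every $\mathsf c_j>0$, so $u=\gamma f(u)$. Put $\lambda=\m{\mathsf s^2/\mathsf c}=uf'(u)$. The vector $v=\mathsf s/\mathsf c$ gives $\lambda\le R$, that is, $\gamma f'(u)\le1$. When $\gamma>K(\omega)$ the concave function $\gamma f(u)-u$ is positive somewhere, so this forces $u=u^*$, and there $\lambda<R$. Finally, at $\phi^*$ we may subtract from $v$ a constant vector, which lies in $\ker J$, to make $\m{\mathsf cv}=0$. Then $\m{\mathsf sv}^2\le\lambda\m{\mathsf cv^2}$, so $J$ is negative definite modulo rotations.
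\end{proof}

In the normalization $\gamma=N$ of \cite{BCD}, the Kuramoto norm is therefore $K(\omega)/N$. Up to its boundary, the phase-locked region is $\mathcal D_N=\{\omega:\m\omega=0,\ K(\omega)<N\}$.

\subsection{Dependence on the frequency distribution}

Let $d(P,Q)=\sup_x|P(-\infty,x]-Q(-\infty,x]|$. We will use the elementary inequality
\begin{equation}\label{eq:shift}
(u+s)^2-(x-m')^2\ge u^2-(x-m)^2\qquad\text{if }|x-m|\le u\text{ and }|m-m'|\le s.
\end{equation}

\begin{lem}\label{lem:lip}
If the supports of $P$ and $Q$ have the same convex hull $[x_-,x_+]$, with $x_-<x_+$, then
\[
|\log\kappa(P)-\log\kappa(Q)|\le12\,d(P,Q).
\]
\end{lem}

\begin{proof}
Put $d=d(P,Q)$. By \eqref{eq:crude} the left side is at most $\log4$, so we may assume $d\le1/8$. Let $u$ be a minimizer for $P$. The functions $x$ and $\sqrt{u^2-(x-m_P)^2}$ each have total variation at most $2u$ on $[x_-,x_+]$. Their integrals against $P$ and $Q$ therefore differ by at most $2ud$. Thus $u'=u(1+2d)\ge\rho_Q$, and \eqref{eq:shift} and \eqref{eq:crude} give
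\[
u'f_Q(u')\ge uf_P(u)-2ud\ge(1-4d)\,uf_P(u).
\]
Hence $\kappa(Q)\le\kappa(P)(1+2d)^2/(1-4d)\le e^{12d}\kappa(P)$. Now exchange $P$ and $Q$.
\end{proof}

\subsection{The volume of the phase-locked region}

The polytopes of \cite{BCD} place $N^{-1}\vol(\mathcal D_N)^{1/N}$ asymptotically between $1$ and $2$. The limit can be found by exponential tilting, as is done for Orlicz balls in \cite{KP}.

\begin{prop}
Let $I(\beta)=\int_{-1}^1e^{\beta\sqrt{1-y^2}}\,dy$. Then
\[
\lim_{N\to\infty}\frac{\vol_{N-1}(\mathcal D_N)^{1/N}}{N}=\min_{\beta>0}\frac{I(\beta)}{e\beta}\approx1.625.
\]
\end{prop}

\begin{proof}
Let $\beta$ be a minimizer and $B=\mathcal D_N/N$. Each nonzero $x\in B$ has some $u\in[\|x\|_\infty,1]$ with $f(u)\ge u$. With $k=\lceil Nu\rceil$ and $y=Nx/k\in[-1,1]^N$, we get $\sum_{j<N}\sqrt{1-y_j^2}\ge k-2$. Projecting onto the first $N-1$ coordinates and using Markov's inequality,
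\[
\vol(B)\le\sqrt N\sum_{k=1}^N(k/N)^{N-1}e^{-\beta(k-2)}I(\beta)^{N-1}\le N^{3/2}e^{2\beta}\left(\frac{I(\beta)}{e\beta}\right)^{N-1}.
\]
For the lower bound, take $y_j$ independent with density $e^{\beta\sqrt{1-y^2}}/I(\beta)$ on $[-1,1]$. Minimality of $\beta$ gives $\E\sqrt{1-y_j^2}=1/\beta$. By \eqref{eq:shift}, $K(y)\le(1+|\m y|)^2/\langle\sqrt{1-y^2}\rangle$. So for fixed $\epsilon>0$ and large $N$, the event
\[
K(y)<\beta+\epsilon,\qquad \langle\sqrt{1-y^2}\rangle\le1/\beta+\epsilon
\]
has probability at least $1/2$. Its volume is therefore at least $\frac12I(\beta)^Ne^{-N(1+\beta\epsilon)}$. It projects orthogonally into $(\beta+\epsilon)B$ with fibers of length at most $2\sqrt N$. Take $N$th roots and let $\epsilon\to0$.
\end{proof}

\section{Phase-locking probabilities and extreme values}

Let $\omega_1,\omega_2,\dots$ be independent with law $F$, which is not a point mass. Write $K_N=K(\omega_1,\dots,\omega_N)$, so that $\psync(\gamma)=\P(K_N\le\gamma)$. Let $M_N=\max_{j\le N}|\omega_j|$, and let $F_N$ be $F$ conditioned on the interval $[\min_{j\le N}\omega_j,\max_{j\le N}\omega_j]$.

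\begin{define}\label{def:gumbel}
Suppose $F$ is unbounded and has a mean $\mu$. Put $Y=|\omega_1-\mu|$ and $U(v)=\inf\{x:\P(Y>x)\le1/v\}$. We say that $F$ is of \emph{Gumbel type} if there is a positive function $a$ such that $(U(sv)-U(v))/a(v)\to\log s$ as $v\to\infty$, for all $s>0$. In that case we set
\[
a_N=a(N),\qquad b_N=U(N),\qquad g(u)=\E\sqrt{(1-Y^2/u^2)_+},\qquad k_N=b_N/g(b_N).
\]
\end{define}

We use the following standard facts \cite[Chapter 1]{dHF}. The condition holds exactly when $Y$ is in the Gumbel domain of attraction, and then
\[
\P\Big(\max_{j\le N}|\omega_j-\mu|\le b_N+xa_N\Big)\to\exp(-e^{-x}).
\]
Moreover $a=o(U)$, and both $a$ and $U$ are slowly varying, hence of size $v^{o(1)}$. In particular $Y$ has finite variance.

\begin{thm}\label{thm:main}
\begin{enumerate}
\item For every $F$, every $N\ge2$ and every $t>0$, with probability at least $1-2e^{-2t^2}$,
\[
e^{-36t/\sqrt N}\kappa(F_N)\le K_N\le e^{36t/\sqrt N}\kappa(F_N).
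\]
\item If $F$ is unbounded, then $K_N/M_N\to1$ almost surely. If $F$ is bounded, then $K_N\to\kappa(F)$ almost surely.
\item If $F$ is of Gumbel type, then $\psync(k_N+xa_N)\to\exp(-e^{-x})$ for every $x\in\R$.
\end{enumerate}
\end{thm}

\begin{remark}
The quantity $\kappa(F_N)$ depends on the sample only through its two extremes. The order $N^{-1/2}$ in part 1 cannot be improved in general. If $F$ has mass $1/3$ at each of $-1,0,1$, then eventually $F_N=F$. But $\kappa$ is a function of the three weights with nonzero derivative at $F$, so $K_N$ has Gaussian fluctuations of order $N^{-1/2}$. The bounded case of part 2 is the almost sure form of the result in \cite{VM11}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part 1.} Let $d_N=d(P_\omega,F)$. The Dvoretzky--Kiefer--Wolfowitz inequality with Massart's constant \cite{Ma} says that $\P(d_N>t/\sqrt N)\le2e^{-2t^2}$. The $F$-mass outside the range of the sample is at most $2d_N$, so $d(P_\omega,F_N)\le3d_N$. The points $x$ for which $[x,x+\epsilon)$ or $(x-\epsilon,x]$ is $F$-null for some $\epsilon>0$ form an $F$-null set. So, almost surely, both sample extremes lie in the support of $F_N$. If they coincide, then $K_N=\kappa(F_N)=0$. Otherwise Lemma~\ref{lem:lip} applies.

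\emph{Part 2.} If $F$ is unbounded, then $M_N\to\infty$. For each $L$,
\[
\m{\omega^2}/M_N^2\le L^2/M_N^2+\m{\mathbf 1_{|\omega|>L}}\longrightarrow\P(|\omega_1|>L).
\]
Letting $L\to\infty$ gives $\m{\omega^2}/M_N^2\to0$ almost surely. Therefore
\begin{equation}\label{eq:small}
\rho/M_N\to1\quad\text{and}\quad\sigma/\rho\to0\qquad\text{almost surely},
\end{equation}
and \eqref{eq:var} gives the claim. If $F$ is bounded, then almost surely $\m\omega\to m_F$, $\rho\to\rho_F$, and $f\to f_F$ locally uniformly on $(0,\infty)$. The claim follows because $1/K_N=\max_{\rho\le u\le2\rho}f(u)/u$.

\emph{Part 3.} Represent $Y$ as $U(\Pi)$, where $\P(\Pi>v)=1/v$ for $v\ge1$. For $u\ge u_N:=U(2\sqrt N)$ define
\[
g_N(u)=\E\left[\sqrt{1-U(\Pi)^2/u^2};\ \Pi\le\sqrt N\right],\qquad\Phi_N(u)=u/g_N(u).
\]
Then $0\le g-g_N\le N^{-1/2}$, and $g_N\to1$ uniformly on $[u_N,\infty)$. Also
\[
0\le ug_N'(u)\le\E\left[\frac{U(\Pi)^2/u_N^2}{\sqrt{1-U(\Pi)^2/u_N^2}};\ \Pi\le\sqrt N\right].
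\]
Since $U(2v)-U(v)\sim a(v)\log2$, there is a $v_0$ such that $1-U(v)/U(2v)\ge1/v$ for $v\ge v_0$. The integrand is thus at most $\sqrt\Pi$ when $\Pi\ge v_0$, and for large $N$ it is at most $1$ when $\Pi<v_0$. It tends to zero pointwise, and $\E\sqrt\Pi<\infty$. By dominated convergence, $\Phi_N'\to1$ uniformly on $[u_N,\infty)$.

The function $\sqrt{(1-y^2)_+}$ has total variation $2$ and is H\"older continuous with exponent $1/2$. Hence
\[
\sup_{u\ge1}|f(u)-g(u)|\le2d_N+\sqrt{2|\m\omega-\mu|}=O_\P(N^{-1/4}).
\]
Next, $\rho=\max_j|\omega_j-\mu|+O_\P(N^{-1/2})$ and $a_N=N^{o(1)}$, so $(\rho-b_N)/a_N$ converges in law to the Gumbel distribution. Since $(b_N-u_N)/a_N\to\infty$, we have $\rho\ge u_N$ with probability tending to one. As $\Phi_N$ is increasing for large $N$,
\[
K_N=\Phi_N(\rho)\big(1+O_\P(N^{-1/4})\big),\qquad k_N=\Phi_N(b_N)\big(1+O(N^{-1/2})\big).
\]
Finally $b_NN^{-1/4}=o(a_N)$, so $K_N-k_N=\rho-b_N+o_\P(a_N)$.
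\end{proof}

We can now close the gap in \eqref{eq:BCD}. For bounded $F$ the threshold is $\kappa(F)$, so only unbounded $F$ remain.

\begin{cor}\label{cor:gap}
Let $F$ be unbounded, and put $G(x)=\P(|\omega_1|>x)$. For each $\epsilon\in(0,1)$, uniformly in $\gamma$,
\begin{equation}\label{eq:sandwich}
e^{-NG((1-\epsilon)\gamma)}-o(1)\le\psync(\gamma)\le e^{-NG((1+\epsilon)\gamma)}+o(1).
\end{equation}
Suppose also that $F$ is MMC($\xi_N$). Let $x_N$ and $y_N$ be medians of $\max_j\omega_j$ and $-\min_j\omega_j$, and put $\zeta_N=\max(x_N,y_N)$. Then $x_N+y_N\sim\xi_N$, and
\[
\limsup\frac{\gamma_N}{\zeta_N}<1\implies\psync(\gamma_N)\to0,\qquad
\liminf\frac{\gamma_N}{\zeta_N}>1\implies\psync(\gamma_N)\to1.
\]
\end{cor}

\begin{proof}
The first claim follows from $K_N/M_N\to1$ and $\P(M_N\le x)=(1-G(x))^N=e^{-NG(x)}+O(1/N)$.

For the second, put $X=\max_j\omega_j$ and $X'=-\min_j\omega_j$. With $p=\P(\omega_1>x)$ and $q=\P(\omega_1<-y)$, we have $\P(X\le x,X'\le y)=(1-p-q)_+^N$. This differs from the product of the marginals by at most $Npq(1-p)^{N-1}(1-q)^{N-1}\le1/N$. So $X$ and $X'$ are asymptotically independent, uniformly over quadrants.

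Suppose $\P(X\ge x_N+\epsilon\xi_N)\ge\eta>0$ along a subsequence. Then $X+X'\ge x_N+y_N+\epsilon\xi_N$ with probability at least $\eta/2-o(1)$, while $X+X'\le x_N+y_N$ with probability at least $1/4-o(1)$. This contradicts MMC. The lower tail of $X$ and both tails of $X'$ are handled in the same way. Thus $X=x_N+o_\P(\xi_N)$ and $X'=y_N+o_\P(\xi_N)$. It follows that $x_N+y_N\sim\xi_N$, and that $M_N/\zeta_N\to1$ in probability.
\end{proof}

\begin{example}\label{ex}
{\bf Symmetric and skewed laws.} For an unbounded symmetric MMC law, $\zeta_N\sim\xi_N/2$. For an unbounded MMC law on a half-line, $\zeta_N\sim\xi_N$. For exponential tails with rates $\lambda_\pm$, the ratio $\zeta_N/\xi_N$ tends to $\max(\lambda_+,\lambda_-)/(\lambda_++\lambda_-)$. So every constant in the gap of \eqref{eq:BCD} occurs.

{\bf Gaussian.} Here $b_N^2=2\log N-\log(\pi\log N)+o(1)$, $a_N\sim1/b_N$, and $g(b)=1-\frac12b^{-2}+O(b^{-4})$. Therefore $(k_N+xa_N)^2=b_N^2+1+2x+o(1)$, which gives \eqref{eq:gauss}. The factor $\sqrt e$ there comes from $g(b_N)<1$, and would be missed by replacing $K_N$ with $M_N$.

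{\bf Exponential.} For rate one, $\psync(\log N-1+x)\to\exp(-e^{-x})$.

{\bf Power tails.} If $G(x)\sim Lx^{-\nu}$, then \eqref{eq:sandwich} gives $\psync(x(LN)^{1/\nu})\to\exp(-x^{-\nu})$. No moments are needed. For the standard Cauchy law, $\psync(xN)\to e^{-2/(\pi x)}$.
\end{example}

\section{Convergence from random initial phases}

The \emph{basin} of the stable locked state is the set of initial phases whose solution converges, in the rotating frame and modulo $2\pi$, to a rotation of $\phi^*$. We measure it by the uniform probability measure on the torus. The next theorem holds for a fixed frequency vector.

\begin{thm}\label{thm:basin}
For every $A\ge1$ there are constants $c,C>0$, depending only on $A$, with the following property. Let $\Omega\neq0$, and let $h$ be the fraction of indices with $|\Omega_j|>\gamma/2$. If
\begin{equation}\label{eq:hyp}
\sigma\le c\gamma\qquad\text{and}\qquad K(\omega)\le\left(1-10h-\frac{C\log N}{\sqrt N}\right)\gamma,
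\end{equation}
then the basin of the stable locked state has measure at least $1-CN^{-A}$.
\end{thm}

Let $\pconv(\gamma)$ be the probability of converging to a stable locked state when the frequencies have law $F$ and the initial phases are uniform, all independently.

\begin{cor}\label{cor:conv}
\begin{enumerate}
\item For every $A\ge1$ there is a $C'$ such that, for all $N$, all nonconstant $\omega$ and all $\gamma\ge C'\spr\omega$, the basin has measure at least $1-C'N^{-A}$.
\item For every unbounded $F$ and every $\epsilon\in(0,1)$, uniformly in $\gamma$,
\[
\psync((1-\epsilon)\gamma)-o(1)\le\pconv(\gamma)\le\psync(\gamma).
\]
In particular, Corollary~\ref{cor:gap} holds with $\pconv$ in place of $\psync$.
\item If $F$ is of Gumbel type and $\P(Y>b_N/3)=o(a_N/b_N)$, then $\pconv(k_N+xa_N)\to\exp(-e^{-x})$.
\end{enumerate}
\end{cor}

The extra condition in part 3 holds for the Gaussian and exponential laws. So all the limits in Example~\ref{ex} hold for $\pconv$ as well.

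\begin{proof}
In part 1, for large $C'$ we have $h=0$, $\sigma\le c\gamma$ and $K(\omega)\le\gamma/2$. So \eqref{eq:hyp} holds for large $N$, and enlarging $C'$ covers the remaining $N$.

In part 2, on the event $K_N\le(1-\epsilon)\gamma$ we have $\sigma/\gamma\le\sigma/\rho$ and $h\le4\sigma^2/\rho^2$. Both bounds tend to zero by \eqref{eq:small}.

In part 3, $\gamma=k_N+xa_N\sim b_N$, so Markov's inequality gives $h=o_\P(a_N/b_N)$. Also $N^{-1/2}\log N=o(a_N/b_N)$. Hence, outside an event of probability $o(1)$, the inequality $K_N\le\gamma-\epsilon a_N$ implies \eqref{eq:hyp}. Apply Theorem~\ref{thm:main} and let $\epsilon\to0$.
\end{proof}

For the proof of Theorem~\ref{thm:basin} we rescale time and pass to the rotating frame. From now on
\begin{equation}\label{eq:norm}
\gamma=1,\qquad\m\omega=0,\qquad|\omega_j|\le1,\qquad\delta:=1/100.
\end{equation}
Then $|\dot\theta_j|\le2$ and $\langle\dot\theta\rangle=0$. We may assume $N$ is large in terms of $A$, since otherwise the theorem is trivial for large $C$. The first step, proved in Appendix~\ref{app}, is that the oscillators become coherent in logarithmic time.

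\begin{prop}\label{prop:coh}
For every $A\ge1$ there are $c,C_1>0$ such that the following holds under \eqref{eq:norm}, if $0<\sigma\le c$ and $N$ is large in terms of $A$. Outside a set of initial phases of measure $C_1N^{-A}$, there is a time $T\le C_1\log N$ with $R(T)\ge1-\delta^3$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:basin}]
Decrease $c$ so that $\sigma^2\le\delta^3/8$, and take initial phases for which $T$ exists.

\emph{Step 1: coherence persists.} This is a trapping argument for the majority, in the spirit of \cite{HR}. Since $\langle\dot\theta\rangle=0$,
\begin{equation}\label{eq:psi}
\dot\phi_j=\omega_j-\dot\psi-R\sin\phi_j,\qquad R\dot\psi=\langle\dot\theta\cos\phi\rangle=-\langle\dot\theta(1-\cos\phi)\rangle.
\end{equation}
So $|\dot\psi|\le3\delta$ as long as $R\ge1-\delta$. Consider the indices with $|\omega_j|\le\delta$ and $|\phi_j(T)|\le5\delta$ modulo $2\pi$. The remaining indices make up a fraction at most $\sigma^2/\delta^2+\delta^3/(1-\cos5\delta)<\delta/4$. As long as $R\ge1-\delta$, the chosen oscillators stay in $|\phi_j|\le5\delta$, because $(1-\delta)\sin5\delta>4\delta$. In turn this gives $1-R\le13\delta^2+\delta/2<\delta$. By continuity,
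\begin{equation}\label{eq:persist}
R\ge1-\delta\quad\text{and}\quad|\dot\psi|\le3\delta\qquad\text{for all }t\ge T.
\end{equation}

\emph{Step 2: few oscillators stay opposite the mean field.} Call $j$ \emph{central} if $|\omega_j|\le1/2$. By \eqref{eq:persist}, a central oscillator in the region $\pi/4\le|\phi_j|\le3\pi/4$ moves towards $0$ with speed bounded below. So either it eventually stays in $|\phi_j|\le\pi/4$ modulo $2\pi$, or it stays in $|\phi_j-\pi|\le\pi/4$ modulo $2\pi$ for all $t\ge T$. In the second case we call it \emph{stuck}.

Label the oscillators so that $\omega_1\le\dots\le\omega_N$, and lift the phases to $\R$ with $\theta_j(0)\in[0,2\pi)$. Each stuck $\phi_j$ remains in one interval $I_n=\{|\phi-\pi-2\pi n|\le\pi/4\}$. The phases at time $T$ span at most $2\pi+4T$, so at most $T+3$ of these intervals are occupied.

Suppose $i<j$ are stuck in the same $I_n$, and that $w=\theta_j-\theta_i$ is initially positive. Since $\dot w\ge-|w|$, it stays positive. For $t\ge T$,
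\[
\dot w\ge-R(\sin\phi_j-\sin\phi_i)\ge w/2,
\]
so $w\to\infty$, which is impossible. The oscillators stuck in one $I_n$ therefore form a nonincreasing subsequence of $\theta_1(0),\dots,\theta_N(0)$. By the classical first moment bound, such a subsequence of length $k$ exists with probability at most $\binom Nk/k!\le(e^2N/k^2)^k$. Take $k=\lceil3\sqrt N\rceil$ and discard a set of measure at most $(e^2/9)^{3\sqrt N}$. The fraction $p$ of oscillators that are stuck or not central then satisfies
\begin{equation}\label{eq:p}
p\le h+3(T+3)/\sqrt N.
\end{equation}

\emph{Step 3: the mean field is close to its locked value.} Write $K=K(\omega)<1$, and let $u_0$ be a minimizer defining $K$. Then $u_1=u_0/K$ satisfies $f(u_1)\ge f(u_0)=u_1$. Hence $R^*\ge u_1\ge\max(\rho/K,1/2)$, by \eqref{eq:crude}. It follows that
\begin{equation}\label{eq:margin}
R^*=f(R^*)\ge1-4\sigma^2\ge1-\delta,\qquad R^*-\rho\ge(1-K)R^*.
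\end{equation}
Define
\[
\Delta=\limsup_{t\to\infty}\big(|R-R^*|+|\dot\psi|\big)\le4\delta.
\]
For a central oscillator that is not stuck, $\phi_j^*$ and eventually $\phi_j$ lie in $[-\pi/4,\pi/4]$ modulo $2\pi$. There $R^*\cos\phi\ge1/2$, and
\[
\dot\phi_j=-R^*(\sin\phi_j-\sin\phi_j^*)-(R-R^*)\sin\phi_j-\dot\psi .
\]
Thus $\limsup|\phi_j-\phi_j^*|\le2\Delta$. Using $|\phi_j^*|\le2|\omega_j|$, we obtain
\[
\limsup|\cos\phi_j-\cos\phi_j^*|\le4\Delta(|\omega_j|+\Delta),\qquad\limsup|\dot\theta_j|\le3\Delta.
\]
Now average over $j$, bounding the other oscillators trivially. From $R-R^*=\m{\cos\phi-\cos\phi^*}$ and \eqref{eq:psi},
\[
\Delta\le4\Delta(\sigma+\Delta)+2p+\frac{3\delta\Delta+4p}{1-\delta}\le\frac\Delta4+6.1\,p.
\]
Hence $\Delta\le9p$.

\emph{Step 4: locking.} If $C$ is large, \eqref{eq:hyp}, \eqref{eq:p} and \eqref{eq:margin} give $R^*-\rho>9p\ge\Delta$. So for large $t$, \emph{every} oscillator has $\dot\phi_j<0$ when $\phi_j\equiv\pi/2$, and $\dot\phi_j>0$ when $\phi_j\equiv-\pi/2$. All the lifted $\phi_j$ are therefore bounded. Since $\m\theta$ is conserved, $\theta(t)$ is bounded in $\R^N$. The system is the gradient flow of an analytic function, so a bounded solution converges to an equilibrium, by \L ojasiewicz's theorem (see \cite[Proposition 2.1]{HR}).

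By Lemma~\ref{lem:known}, the limit is a rotation of $\phi^*$ or has a positive eigenvalue. By the center-stable manifold theorem \cite[Theorem III.7]{Sh}, each equilibrium of the second kind has a neighborhood in which the points that never leave form a null set. Countably many such neighborhoods cover these equilibria, and the flow preserves null sets. So the second alternative has measure zero.
\end{proof}

\section{Conclusions}

The existence threshold for complete phase-locking is now determined for every frequency distribution. For every unbounded distribution it is also the threshold for convergence from random initial phases.

Three questions about convergence remain open here. First, the exceptional set in Corollary~\ref{cor:conv} is shown to be small, but not null, and it may depend on $\gamma$. The almost-everywhere conjecture in \cite{HR} is therefore not settled. Our argument for leaving the incoherent region needs $|\m{e^{2i\theta}}|$ to stay small, and we control this only for times of order $\log N$. Second, for a general bounded $F$ we obtain convergence only above a constant multiple of the spread, and we do not know whether $\kappa(F)$ is enough. Third, we do not know whether the tail condition in part 3 of Corollary~\ref{cor:conv} is needed.

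\appendix
\section{Proof of Proposition~\ref{prop:coh}}\label{app}

The divergence of the Kuramoto vector field was exploited in \cite{HR}. Ryoo \cite{Ry} combined a divergence estimate with concentration of measure for the Winfree model, where the order parameter of random phases is already of order one. Here $R$ starts at size $N^{-1/2}$, and we use these tools to control the fluctuations while it grows.

Put $z_j=e^{i\theta_j}$, $Z=\m z$, $Z_2=\m{z^2}$ and $W=\m{\omega z}$. Then
\begin{equation}\label{eq:z}
\dot z_j=i\omega_jz_j+\tfrac12(Z-\bar Zz_j^2),\qquad\dot Z=\tfrac12(Z-\bar ZZ_2)+iW.
\end{equation}
In this appendix $\P$ and $\E$ refer to uniform initial phases. Fix $\alpha=\delta^3/4$ and $\ell=e^{-3/\alpha}$, and define
\[
V(t)=N^{-1/2}+\int_0^tR(s)^2\,ds.
\]

\begin{lem}\label{lem:entropy}
For large $N$, with probability at least $1-22Ne^{-\sqrt N}$, the following hold for all $t\ge0$:
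\[
|W|\le4\sigma\sqrt V,\qquad|Z_2|\le4\sqrt V,
\]
and, whenever $V(t)\le1$, every arc of length $\ell$ contains fewer than $\alpha N$ of the phases.
\end{lem}

\begin{proof}
The vector field has divergence $1-NR^2$, so the time-$t$ map has Jacobian $\exp(t+\sqrt N-NV(t))$. For any $H\ge0$ on the torus, a change of variables gives
\[
\E\big[H(\theta(t))e^{-NV(t)}\big]=e^{-t-\sqrt N}\,\E H(\theta(0)).
\]
Apply Markov's inequality and sum over $t=0,1/N,2/N,\dots$. With probability at least $1-2Ne^{-\sqrt N}\E H(\theta(0))$, we have $H(\theta(t))<e^{NV(t)}$ at all these times.

Let $E$ be the set of configurations in which some arc of length $2\ell$ contains at least $\alpha N$ phases, and take
\[
H=e^{N|W|^2/(8\sigma^2)}+e^{N|Z_2|^2/8}+e^N\mathbf 1_E.
\]
Hoeffding's inequality, applied to real and imaginary parts, gives $\P(|W(0)|>\sigma y)\le4e^{-Ny^2/4}$. So the first term has mean at most $5$, and so does the second. Also $\P(E)\le N2^N(\ell/\pi)^{\alpha N-1}\le e^{-N}$ for large $N$. Thus $\E H(\theta(0))\le11$.

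At the grid times we obtain $|W|^2\le8\sigma^2V$ and $|Z_2|^2\le8V$, and also $\theta(t)\notin E$ if $V\le1$. To pass to all times, use $|\dot W|\le2\sigma$, $|\dot Z_2|\le4$, $|\dot\theta_j|\le2$, and the fact that $V\ge N^{-1/2}$ is nondecreasing.
\end{proof}

The next lemma uses the classical method of invariant cones.

\begin{lem}\label{lem:cone}
Let $\sigma\le1/200$ and $N\ge5$. Let $\mathcal B$ be the set of initial phases for which $R\le1/200$ and $|Z_2|\le1/200$ throughout $[0,T_0]$. Then $\P(\mathcal B)\le15Ne^{-T_0/4}$.
\end{lem}

\begin{proof}
For two solutions $z,z'$ starting in $\mathcal B$, put $x=|Z-Z'|$ and $y=\m{|z-z'|^2}^{1/2}$. We have $|Z_2-Z_2'|\le2y$ and $|W-W'|\le\sigma y$. So on $[0,T_0]$, wherever $x>0$, \eqref{eq:z} gives
\[
\dot x\ge0.49\,x-0.01\,y,\qquad\dot y\le x+0.01\,y.
\]
The cone $0<y\le4x$ is therefore forward invariant, and inside it $\dot x\ge x/4$. Since $x\le1$, a pair that starts in the cone has $x(0)\le e^{-T_0/4}$.

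Let $\Psi_s$ be the flow of $d\theta_j/ds=-\sin\theta_j$. Take $\theta\in\mathcal B$ and $0<s\le1/N$. Along this flow
\[
\frac{d}{ds}\operatorname{Re}Z=\frac{1-\operatorname{Re}Z_2}{2}\ge\frac14.
\]
So the pair $\theta,\Psi_s\theta$ has $x(0)\ge s/4$ and $y(0)\le s$, and it starts in the cone. If $\Psi_s\theta\in\mathcal B$, it follows that $s\le4e^{-T_0/4}$.

With $s_0=5e^{-T_0/4}$, the sets $\Psi_{ks_0}\mathcal B$ for integers $0\le k\le1/(Ns_0)$ are thus disjoint. The field generating $\Psi_s$ has divergence at least $-N$, so each of them has measure at least $\P(\mathcal B)/e$. Hence $\P(\mathcal B)\le eNs_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coh}]
Put $q_0=1/(4\sqrt{A+1})$ and $T_0=4(A+1)\log N$, and assume $\sigma\le\min(q_0/32,1/200)$. Discard $\mathcal B$, which has measure at most $15N^{-A}$, and the exceptional set of Lemma~\ref{lem:entropy}. Let $q=R/\sqrt V$, so that $\dot V=q^2V$.

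\emph{Growth to order one.} While $q<q_0$ and $t\le T_0$, we have $V\le N^{-1/2}e^{q_0^2T_0}=N^{-1/4}$. Then $R$ and $|Z_2|$ are at most $4N^{-1/8}\le1/200$. Since we started outside $\mathcal B$, there is a first time $t_1\le T_0$ at which $q\ge q_0$, and $V(t_1)\le N^{-1/4}$.

As long as $V\le1/64$, we have $|Z_2|\le1/2$. Then, for $R>0$, \eqref{eq:z} gives $\dot R\ge R/4-4\sigma\sqrt V$, and so
\[
\dot q\ge q/4-4\sigma-q^3/2.
\]
The right side is positive at $q=q_0$. Therefore $q\ge q_0$ and $\dot V\ge q_0^2V$ from time $t_1$ until $V$ reaches $1/64$. This happens at a time $t_2\le3T_0$. At that time $R\ge r:=q_0/8$, and every arc of length $\ell$ contains fewer than $\alpha N$ phases.

\emph{Growth to near one.} Let $z'$ solve the equation with all frequencies zero and $z'(t_2)=z(t_2)$. Its order parameter $R'$ is nondecreasing, by \eqref{eq:z}. All the $z_j'$ solve one Riccati equation, so, as in \cite{MMS}, $z_j'(t_2+\tau)=\mathcal M(z_j(t_2))$ for an automorphism $\mathcal M$ of the unit disc. Write $\mathcal M(z)=e^{i\vartheta}(z-b)/(1-\bar bz)$. On the unit circle,
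\[
|\partial_z\mathcal M|=\frac{1-|b|^2}{|z-b|^2}\ge\frac{1-|b|^2}4.
\]
Linearizing the Riccati equation gives
\[
\m{\log|\partial_z\mathcal M(z_j(t_2))|}=-\int_{t_2}^{t_2+\tau}\m{\operatorname{Re}(\bar Z'z'_j)}dt=-\int_{t_2}^{t_2+\tau}R'^2\,dt\le-r^2\tau.
\]
Hence $1-|b|^2\le4e^{-r^2\tau}$. Outside the arc of length $\ell$ centered at $b/|b|$ we have $|z-b|\ge\ell/4$. So $\mathcal M$ maps the complement of that arc to an arc of length at most $128\pi\ell^{-2}e^{-r^2\tau}$. Choose $\tau$, depending only on $A$, to make this at most $\alpha$. The image contains at least $(1-\alpha)N$ phases, so $R'(t_2+\tau)\ge1-3\alpha$.

Finally, $y=\m{|z-z'|^2}^{1/2}$ vanishes at $t_2$ and satisfies $\dot y\le\sigma+2y$, by \eqref{eq:z}. So $y(t_2+\tau)\le\sigma e^{2\tau}$, which is at most $\alpha$ if $c$ is small enough. At $T=t_2+\tau\le3T_0+\tau$ we conclude that $R(T)\ge1-4\alpha=1-\delta^3$.
\end{proof}

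\end{document}
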